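\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\MM}{\mathcal M}
\newcommand{\AAA}{\mathcal A}
\newcommand{\UU}{\mathcal U}
\newcommand{\WW}{\mathcal W}
\newcommand{\KK}{\mathcal K}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\fff}{\vec f\,}
\newcommand{\gv}{\vec g\,}
\allowdisplaybreaks

\begin{document}

\title[Multilinear Bochner--Riesz means below $L^2$]
{Almost everywhere convergence of multilinear Bochner--Riesz means below $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the critical order for the almost everywhere convergence of
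$m$-linear Bochner--Riesz means on $L^{p_1}(\R^n)\times\cdots\times L^{p_m}(\R^n)$,
$1<p_j\le2$, when none of the numbers $1-1/p_j$ exceeds the sum of the
others. This includes all equal exponents, for every $m\ge2$ and $n\ge1$.
The multilinear analogue of Tao's maximal Bochner--Riesz conjecture holds
in one part of this range and fails in the other, where an arithmetic example
determines the order. For bilinear means on the line we find the critical
order for all $1<p_1,p_2\le2$.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

The almost everywhere convergence of Bochner--Riesz means of a function in
$L^p(\R^n)$ was settled for $p\ge2$ by Carbery, Rubio de Francia, and Vega
\cite{CRV}. The range $p<2$ behaves differently. Tao \cite{Ta} showed that
the order must be at least $\frac{2n-1}{2p}-\frac n2$, and conjectured that
every positive order above this number suffices. For progress in the plane
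see \cite{LW}, and see \cite{Pl} for the case $n=2$, $p\le4/3$.

This paper treats the corresponding problem for products of $m\ge2$
functions. Put $e(\theta)=e^{2\pi i\theta}$ and
$\wh f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$. For a bounded, compactly supported
function $w$ on $[0,\infty)$ and $\fff=(f_1,\dots,f_m)$, let
\[
T_w(\fff)(x)=\int_{(\R^n)^m}w\big(|\xi_1|^2+\dots+|\xi_m|^2\big)
\prod_{j=1}^m\wh{f_j}(\xi_j)e(x\cdot\xi_j)\,d\xi_1\cdots d\xi_m .
\]
The choice $w(s)=(1-s/\la^2)_+^\al$, $\al>0$, gives the $m$-linear
Bochner--Riesz mean $B^\al_\la(\fff)$, and
$B_*^\al(\fff)=\sup_{\la>0}|B_\la^\al(\fff)|$. Throughout the paper
\[
1<p_1,\dots,p_m\le2,\qquad \frac1p=\sum_{j=1}^m\frac1{p_j},
\]
so $p\le1$. For $f_j\in L^{p_j}(\R^n)$ the functions $\wh{f_j}$ are locally
integrable, and the integral converges absolutely. The problem is to decide
for which $\al$ one always has $B_\la^\al(\fff)\to f_1\cdots f_m$ almost
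everywhere as $\la\to\infty$.

The bilinear means were studied by Bernicot, Grafakos, Song, and Yan
\cite{BGSY}, and their maximal function in \cite{He,GHH,JL,JS}. Jotsaroop
and Shrivastava \cite{JS} reached every $\al>0$ on $L^2\times L^2$. On the
line they obtained the condition $\al>1/p-1$ for $p_1,p_2<2$. The $m$-linear
problem was taken up by Shuin \cite{Sh} and by He, Li, and Zheng \cite{HLZ}.
For $n\ge2$ the latter authors proved convergence when
\begin{equation}\label{HLZ}
\al>n\Big(\frac1p-\frac m2\Big)+\frac{m-2}2 .
\end{equation}
They also showed that $B_*^\al$ is unbounded when $\al$ is less than
\[
\al_1:=\frac{2n-1}{2p}-\frac{m(n-1)+1}2 ,
\]
which is Tao's exponent when $m=1$. For $m=2$ see also \cite{He}, and see
\cite{GG} for the passage to divergence on the torus. For $n\ge2$ and $m\ge3$
we know of no earlier sufficient condition better than \eqref{HLZ} and its
interpolates with the elementary condition $\al>(mn-1)/2$. These stay strictly
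above $\al_1$ for all the exponents considered here.

Our first result closes this gap, and the answer involves a second exponent.
Set
\[
\al_2:=\frac{n^2}{(n+1)p}-\frac{mn(n-1)}{2(n+1)}-1,\qquad
\al_*:=\max(\al_1,\al_2),
\]
\[
a_j:=1-\frac1{p_j},\qquad a:=\sum_{j=1}^ma_j,\qquad
\beta:=\Big(\max_ja_j-\frac a2\Big)_+ .
\]
In terms of $a$,
\begin{equation}\label{alphas}
\al_1=\frac{mn}2-na+\frac{a-1}2,\qquad
\al_2=\frac{mn}2-na+\frac{na}{n+1}-1 .
\end{equation}
We call the exponents \emph{balanced} if $\beta=0$. This holds when
$p_1=\dots=p_m$, and also whenever $a\ge1$. In all cases $\beta<1/4$.

\begin{thm}\label{main1}
Let $m\ge2$, $n\ge1$, and $1<p_1,\dots,p_m\le2$.
\begin{enumerate}
\item[(i)] If $\al>\al_*+\beta$, then for all $f_j\in L^{p_j}(\R^n)$
\begin{equation}\label{maxineq}
\|B_*^\al(\fff)\|_{L^p}\lesssim\prod_{j=1}^m\|f_j\|_{L^{p_j}},
\end{equation}
and $B^\al_\la(\fff)\to f_1\cdots f_m$ almost everywhere.
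\item[(ii)] If $0<\al<\al_*$, then there are $f_j\in L^{p_j}(\R^n)$ such that
\[
\limsup_{\la\to\infty}|B_\la^\al(\fff)(x)|=\infty
\qquad\text{for almost every }x\in\R^n .
\]
\end{enumerate}
In particular, for balanced exponents the critical order is $\al_*$.
\end{thm}

By \eqref{alphas}, $\al_2>\al_1$ exactly when $(n-1)a>n+1$. For balanced
exponents the analogue of Tao's conjecture is therefore true if
$(n-1)a\le n+1$ and false otherwise. The second case already occurs for $m=3$
when $n\ge6$. When $m=2$, part (i) can also be obtained by interpolation from
\cite{JS,HLZ}; its new content is for $m\ge3$.

Two exponents are balanced only when they are equal. On the line we remove
this restriction, and thereby halve the order required in \cite{JS}.

\begin{thm}\label{main2}
Let $m=2$, $n=1$, and $1<p_1,p_2\le2$. Then the conclusions of
Theorem~\ref{main1}(i) hold for all $\al>\frac12(\frac1p-1)$. This number
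equals $\al_*$, so it is the critical order.
\end{thm}

Our third result shows that the new obstruction also governs a single mean.

\begin{thm}\label{main3}
Let $n\ge2$ and $(n-1)a\ge n+1$. Then $B_1^\al$ is bounded from
$L^{p_1}\times\cdots\times L^{p_m}$ to $L^p$ if $\al>\al_2$, and is unbounded
if $0<\al<\al_2$.
\end{thm}

One step in the upper bounds resembles an idea of Grafakos, He, Honz\'ik, and Park
\cite{GHHP}. To obtain $L^2\times\cdots\times L^2$ bounds, they sort the
coefficients of a multiplier by size, arrange the resulting lattice points in
columns, and estimate short and long columns in different ways. Their columns
lie in frequency space, ours in space-time. A Fourier expansion of the radial
profile, as in \cite{BGSY}, writes $B^\al_\la$ as a time integral of a
product of Schr\"odinger waves, and a column consists of unit cubes lying over
one spatial cube. Long columns are controlled by Plancherel's identity and short
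ones by a theorem of Du and Zhang \cite{DZ}. The two extreme column lengths
produce $\al_1$ and $\al_2$.

The exponent $\al_2$ is attained by a function supported near a lattice of
short parallel segments. It is modeled on the Schr\"odinger counterexamples of
Bourgain \cite{Bo} and of Luc\`a and Rogers \cite{LR}. We place the lattice
in physical space and arrange fully constructive interference, which makes one
function extremal for every $p_j\le2$ at once. Theorem~\ref{main2} needs a
further ingredient, the maximal oscillatory integral estimate of
Lemma~\ref{osc}.

\subsection*{Notation}
Implicit constants may depend on $m,n,\al$, the Lebesgue exponents, an
arbitrarily small $\ep>0$, and an arbitrarily large decay exponent $N_0$. They
never depend on $R$. The Hardy--Littlewood maximal operator is $\MM$. We fix
$\chi\in C_c^\infty(\R^n)$ with $0\le\chi\le1$, equal to $1$ for $|\xi|\le2$
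and to $0$ for $|\xi|\ge4$.

\section{Mixed norm estimates}

Define
\[
Ef(x,t)=\int_{\R^n}\wh f(\xi)\,e\big(x\cdot\xi-t|\xi|^2/2\big)\,d\xi,
\]
and for $r\ge2$ let
\[
s(r)=\max\Big(\frac14-\frac1{2r},\ \frac n{2(n+1)}-\frac1r\Big)\ge0 .
\]

\begin{prop}\label{single}
Let $2\le r<\infty$ and $C_0\ge1$. If $\wh f$ is supported in $B(0,C_0)$, then
for $R\ge1$
\[
\Big\|\Big(\frac1R\int_{-R}^R|Ef(\cdot,t)|^r\,dt\Big)^{1/r}\Big\|_{L^2(\R^n)}
\lesssim_{C_0}R^{s(r)+\ep}\|f\|_{L^2}.
\]
\end{prop}

Estimates with this order of integration are studied in \cite{LRS,LMY}.
Proposition~\ref{single} is a short consequence of \cite{DZ}, and we claim no
novelty for its statement. It is proved in the next section. We need a version
for all frequency scales and for exponents below $2$. For $k\in\Z$ let
\[
E_kf(x,t)=\int_{\R^n}\chi(2^{-k}\xi)\wh f(\xi)\,
e\big(x\cdot\xi-4^{-k}t|\xi|^2/2\big)\,d\xi,
\]
\[
\AAA_{R,r}f(x)=\sup_{k\in\Z}
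\Big(\frac1{2R}\int_{-R}^R|E_kf(x,t)|^r\,dt\Big)^{1/r}.
\]

\begin{prop}\label{multi}
Let $1<q\le2$, $\theta=2(1-1/q)$, and $2\le r_0<\infty$. Then for $R\ge1$
\[
\|\AAA_{R,r_0/\theta}f\|_{L^q}\lesssim
R^{(1-\theta)n/2+\theta s(r_0)+\ep}\|f\|_{L^q}.
\]
\end{prop}

\begin{proof}
First let $q=2$. Choose $L\ge0$ with $R\le4^L<4R$ and put
\begin{equation}\label{band}
\wh{f^k}(\xi)=\big(\chi(2^{-k}\xi)-\chi(2^{L-k}\xi)\big)\wh f(\xi),
\qquad\text{so that}\quad
\sum_k\|f^k\|_{L^2}^2\lesssim(L+1)\|f\|_{L^2}^2 .
\end{equation}
The difference $E_kf(\cdot,t)-Ef^k(\cdot,4^{-k}t)$ is given by the multiplier
$\chi(\zeta)e(-4^{-L}t|\zeta|^2/2)$, where $\zeta=2^{L-k}\xi$. For $|t|\le R$
these functions of $\zeta$ form a bounded subset of $C_c^\infty$, so the
difference is $O(\MM f)$. For the terms $Ef^k$, replace the supremum in $k$ by
the $\ell^2$ norm, apply Proposition~\ref{single} after a dilation, and use
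\eqref{band}. This proves the case $q=2$.

Now let $1<q_0<q<2$. By stationary phase the kernel of $E_0$ at time $t$ is
\[
O\Big((1+|t|)^{-n/2}\Big(1+\frac{|y|}{1+|t|}\Big)^{-n-1}\Big).
\]
Hence $|E_kf(x,t)|\lesssim R^{n/2}\MM f(x)$ for $|t|\le R$ and all $k$.
Restrict $k$ to a finite set and give $[-R,R]$ normalized measure. The linear
map $f\mapsto(E_kf)_k$ then sends $L^{q_0}$ to
$L^{q_0}_x\ell^\infty_kL^\infty_t$ with norm $O(R^{n/2})$, and $L^2$ to
$L^2_x\ell^\infty_kL^{r_0}_t$ with norm $O(R^{s(r_0)+\ep})$. The Riesz--Thorin
theorem for mixed norms \cite{BP} gives the asserted inequality with $\theta$
replaced by $\theta_0$, where $1/q=(1-\theta_0)/q_0+\theta_0/2$. Since
$\theta_0<\theta$, we have $\AAA_{R,r_0/\theta}\le\AAA_{R,r_0/\theta_0}$.
Finally, $\theta_0\to\theta$ as $q_0\to1$.
\end{proof}

\section{Proof of Proposition~\ref{single}}

We use the following result \cite[Corollary 1.7]{DZ}, with the fractal
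dimension there equal to $n$. The normalization in \cite{DZ} differs from ours
by fixed dilations of $x$ and $t$, which affect only the constant.

\begin{thmA}
Let $\wh f$ be supported in $B(0,C_0)$. Let $X$ be a union of lattice unit
cubes in a ball of radius $O(R)$ in $\R^{n+1}$. If every ball of radius
$\rho\ge1$ contains at most $\gamma\rho^n$ of these cubes, where $\gamma\ge1$,
then
\[
\|Ef\|_{L^2(X)}\lesssim\gamma^{\frac1{n+1}}R^{\frac n{2(n+1)}+\ep}\|f\|_{L^2}.
\]
\end{thmA}

We may assume that $R$ is an integer. For $(k,\nu)\in\Z^n\times\Z$ let
\[
Q_{k,\nu}=(k,\nu)+[0,1]^{n+1},\qquad b_{k,\nu}=\sup_{Q_{k,\nu}}|Ef| .
\]
The \emph{columns} of a set $\UU\subset\Z^n\times\Z$ are the sets
$\{\nu:(k,\nu)\in\UU\}$, $k\in\Z^n$.

\begin{lm}\label{columns}
If $\UU\subset[0,R)^n\times[-R,R)$ and each column of $\UU$ has at most $N$
points, then
\[
\sum_{(k,\nu)\in\UU}b_{k,\nu}^2\lesssim
\min\big(N^{\frac2{n+1}}R^{\frac n{n+1}+\ep},\,R\big)\|f\|_{L^2}^2 .
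\]
\end{lm}

\begin{proof}
The space-time Fourier transform of $Ef$ is supported in a fixed ball, so
$Ef=Ef*\Theta$ for a fixed Schwartz function $\Theta$. Let $X$ be the union
of the cubes indexed by $\UU$. The Cauchy--Schwarz inequality gives
\[
\sum_{\UU}b_{k,\nu}^2\lesssim\sum_{z\in\Z^{n+1}}(1+|z|)^{-n-2}
\int_X|Ef((x,t)+z)|^2\,dx\,dt .
\]
Each translate of $Ef$ equals $Ef_z$ for a function with $|\wh{f_z}|=|\wh f\,|$.
A ball of radius $\rho$ meets $O(\rho^n)$ columns, so Theorem A applies with
$\gamma\approx N$ and gives the first bound. Plancherel's identity at each time
$|t|\le R$ gives the second.
\end{proof}

Let $I=[0,R)^n$. For $k\in I\cap\Z^n$, list the numbers $b_{k,\nu}$,
$-R\le\nu<R$, as $b_k(1)\ge b_k(2)\ge\cdots$, and continue the list by zeros.
For dyadic $N\le2R$,
\[
\Big(\sum_{N\le i<2N}b_k(i)^r\Big)^{2/r}\le N^{2/r}b_k(N)^2
\le N^{2/r-1}\sum_{i\le N}b_k(i)^2 .
\]
Apply Lemma~\ref{columns} to the set formed by the positions of the $N$ largest
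entries in each column. Since $2/r\le1$, we obtain
\[
\int_I\Big(\int_{-R}^R|Ef|^r\,dt\Big)^{2/r}dx\lesssim
\sum_NN^{2/r-1}\min\big(N^{\frac2{n+1}}R^{\frac n{n+1}+\ep},R\big)\|f\|_{L^2}^2 .
\]
For $N\ge R^{1/2}$ the second entry of the minimum bounds the summand by
$R^{1/r+1/2}$. For $N\le R^{1/2}$ use the first entry. The result is a power of
$N$, so it is at most the larger of its values at $N=1$ and $N=R^{1/2}$, namely
$R^{n/(n+1)+\ep}$ and $R^{1/r+1/2+\ep}$. There are $O(\log 2R)$ terms. Dividing
by $R^{2/r}$ proves the proposition with $L^2(I)$ in place of $L^2(\R^n)$. By
translation the same holds for every cube $I$ of side $R$.

To sum over cubes, take $\chi_0\in C_c^\infty(B(0,2C_0))$ equal to $1$ on
$B(0,C_0)$, and let $H_t$ be the kernel of $\chi_0(\xi)e(-t|\xi|^2/2)$. Then
$Ef(\cdot,t)=H_t*f$, and integration by parts gives
$|H_t(y)|\lesssim(1+|y|)^{-n-1}$ for $|y|\ge4C_0|t|$. Let $I^*$ be the concentric
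cube of side $(8C_0+1)R$. For $x\in I$ and $|t|\le R$,
\[
Ef(x,t)=H_t*(f1_{I^*})(x)+O(\MM f(x)).
\]
Apply the local estimate, with $2C_0$ in place of $C_0$, to the first term.
Squaring and summing over a tiling of $\R^n$ finishes the proof. \qed

\section{Test multipliers and two examples}

Fix an integer $M>\al+1$. For $R\ge1$ and $0<\Delta\le1$, let $\WW(R,\Delta)$ be
the class of smooth functions $w$ that are supported in an interval of length
$O(\Delta)$ inside $[m-\frac12,m+\frac12]$ and satisfy $|w^{(i)}|\lesssim R^i$ for
$0\le i\le M$. The next lemma rests on the classical fractional integration
formula for Riesz means.

\begin{lm}\label{test}
If $w\in\WW(R,\Delta)$, $\rho>0$, and $f_j\in L^{p_j}$, then pointwise
\begin{align}
|T_{w(\cdot/\rho^2)}(\fff)|&\lesssim R^{1+\al}\Delta\,B_*^\al(\fff),\label{test1}\\
|T_w(\fff)|&\lesssim R^{1+\al}\int_0^{m+1}|B^\al_{\sqrt\mu}(\fff)|\,d\mu .\label{test2}
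\end{align}
\end{lm}

\begin{proof}
Set
\[
\tilde w(\mu)=\frac{(-1)^M}{\Gamma(\al+1)\Gamma(M-\al-1)}
\int_0^\infty u^{M-\al-2}w^{(M)}(\mu+u)\,du .
\]
The beta integral and Taylor's formula give
$w(s)=\int_0^\infty(\mu-s)_+^\al\tilde w(\mu)\,d\mu$ for $s\ge0$. Since
$\tilde w(\mu)=0$ for $\mu>m+1$, it follows that
\[
T_{w(\cdot/\rho^2)}(\fff)=\int_0^{m+1}\mu^\al\tilde w(\mu)
B^\al_{\rho\sqrt\mu}(\fff)\,d\mu .
\]
Split the integral defining $\tilde w$ smoothly at $u\approx1/R$, and integrate
by parts $M$ times in the part with $u\gtrsim1/R$. There the kernel becomes
$O(u^{-\al-2})$. Young's inequality yields
\[
\|\tilde w\|_{L^q}\lesssim R^{\al+1-M}\|w^{(M)}\|_{L^q}+R^{\al+1}\|w\|_{L^q}
\lesssim R^{1+\al}\Delta^{1/q}.
\]
Take $q=1$ for \eqref{test1} and $q=\infty$ for \eqref{test2}.
\end{proof}

Let $\delta=1/(100mn)$. Choose a Schwartz function $\omega$ on $\R$ such that
$0\le\wh\omega\le1$, $\wh\omega=1$ on $[-\delta/2,\delta/2]$, and
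$\wh\omega=0$ outside $[-\delta,\delta]$. Put
$h(y,t)=\int\wh\omega(\xi)e(y\xi-t\xi^2/2)\,d\xi$. This function and its first
derivatives are bounded, and
\begin{align}
|h(y,t)|&\ge\delta/2&&\text{for }|y|\le1,\ |t|\le2,\label{h1}\\
h(y,t)&=(it)^{-1/2}e\Big(\frac{y^2}{2t}\Big)\big(1+O(t^{-1})\big)
&&\text{for }t>0,\ |y|\le\delta t/2,\label{h2}\\
|h(y,t)|&\lesssim(1+|y|)^{-N_0}&&\text{for }|y|\ge2\delta|t|.\label{h3}
\end{align}
For \eqref{h1} take real parts. For \eqref{h2} write
$h(y,t)=(it)^{-1/2}\int\omega(u)e((y-u)^2/2t)\,du$ and use
$e(u^2/2t)=1+O(u^2/t)$. For \eqref{h3} integrate by parts.

Given $R,D\ge1$ and a positive integer $K$, define
\[
g(y)=e(y_1)\,\omega(R^{-1/2}y_1)\prod_{l=2}^n\sum_{k=0}^{K-1}\omega(y_l-Dk),
\qquad\gv=(g,\dots,g).
\]
Then
\begin{equation}\label{gsupp}
\big||\xi|^2-1\big|\le\frac1{10m}\qquad\text{on the support of }\wh g,
\end{equation}
\begin{equation}\label{gnorm}
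\prod_{j=1}^m\|g\|_{L^{p_j}}\lesssim P:=(R^{1/2}K^{n-1})^{1/p},
\end{equation}
\begin{equation}\label{Eg}
Eg(x,t)=e\Big(x_1-\frac t2\Big)h\Big(\frac{x_1-t}{R^{1/2}},\frac tR\Big)
\prod_{l=2}^n\sum_{k=0}^{K-1}h(x_l-Dk,t).
\end{equation}

\begin{prop}\label{examples}
Let $i=1$, or let $i=2$ and $n\ge2$. For arbitrarily large $R$ there are
$K,D,\Delta$ and a measurable set $F\subset B(0,2R)$ with $|F|\gtrsim R^n$ that
have the following property. For each $x\in F$ there is $w_x\in\WW(R,\Delta)$ with
\[
|T_{w_x}(\gv)(x)|\gtrsim R^{1+\al_i-n/p}\,\Delta\,P .
\]
When $i=2$ we have $\Delta=1$.
\end{prop}

\subsection{The case $i=1$}
This is Tao's example \cite{Ta}, also used in \cite{He,HLZ}. We verify it in the
form just stated. Take $K=D=1$, $\Delta=R^{-1/2}$, and
\[
F=\{x=(x_1,x'):R\le x_1\le3R/2,\ |x'|\le\delta R/4\}.
\]
The required lower bound is $R^{-m(n-1)/2}$. Fix $W\in C_c^\infty([-1,1])$ with
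$W(0)=1$, and a small constant $\kappa>0$. For $x\in F$ put
\[
s_x=m\Big(1+\frac{|x'|^2}{x_1^2}\Big),\qquad
w_x(s)=W\big(\kappa R^{1/2}(s-s_x)\big)e(-x_1s/2).
\]
Then $w_x\in\WW(R,\Delta)$ for large $R$. With $t_\sigma=x_1-2\sigma R^{1/2}$,
Fourier inversion gives
\[
T_{w_x}(\gv)(x)=\int\wh W(v)Z(\kappa v)\,dv,\qquad
Z(\sigma)=e(-\sigma R^{1/2}s_x)\,Eg(x,t_\sigma)^m .
\]
If $|\sigma|\le R^{1/2}/4$, then $R/2\le t_\sigma\le2R$. By \eqref{h2} and
\eqref{Eg},
\[
Z(\sigma)=e(\psi(\sigma))\,h(2\sigma,t_\sigma/R)^m(it_\sigma)^{-m(n-1)/2}
\big(1+O(R^{-1})\big),
\]
where $\psi(\sigma)=-\sigma R^{1/2}s_x+m(x_1-t_\sigma/2+|x'|^2/2t_\sigma)$. The
choice of $s_x$ makes $\psi'(0)=0$, and $\psi''=O(1)$. Therefore, in this range,
\[
|Z(\sigma)-Z(0)|\lesssim(|\sigma|+\sigma^2+R^{-1})R^{-m(n-1)/2}.
\]
By \eqref{h1}, $|Z(0)|\gtrsim R^{-m(n-1)/2}$. The remaining $\sigma$ contribute
$O_\kappa(R^{-N_0})$, because $Z$ is bounded. Since $\int\wh W=1$, choosing first
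$\kappa$ small and then $R$ large gives $|T_{w_x}(\gv)(x)|\ge|Z(0)|/2$.

\subsection{The case $i=2$}
Let $K$ be large and set
\[
R=K^{2(n+1)},\qquad D=\frac{\delta R}{4K},\qquad\tau=\frac1{10K}.
\]
Then $P=R^{n/((n+1)p)}$, and the required lower bound is
$(K^{n-1}R^{-(n-1)/2})^m$. Write $\|\cdot\|$ for the distance to $\Z$, and put
$\theta_l=2x_l/D$. Let $F$ be the set of $x\in[R,3R/2]\times[0,DK]^{n-1}$ for
which some positive integer $\ell$ satisfies
\begin{equation}\label{ell}
\Big|x_1-\frac{D^2}{2\ell}\Big|\le R^{1/2},\qquad
\|\ell\theta_l\|\le\tau\quad(2\le l\le n).
\end{equation}
For such $x$ let $t=D^2/(2\ell)$. Then $R/2\le t\le2R$ and
$|x_l-Dk|\le\delta t/2$. Moreover,
\[
\frac{(x_l-Dk)^2}{2t}=\frac{x_l^2}{2t}-k\ell\theta_l+\ell k^2 .
\]
Hence \eqref{h2} and \eqref{ell} imply
\[
\Big|\sum_{k=0}^{K-1}h(x_l-Dk,t)\Big|
=t^{-1/2}\Big|\sum_{k=0}^{K-1}e(-k\ell\theta_l)+O(K/R)\Big|\gtrsim KR^{-1/2}.
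\]
Together with \eqref{h1} and \eqref{Eg}, this gives
$|Eg(x,t)|\gtrsim K^{n-1}R^{-(n-1)/2}$. Take $w_x(s)=W_1(s)e(-ts/2)$, where
$W_1\in C_c^\infty((m-\frac12,m+\frac12))$ equals $1$ on
$[m-\frac14,m+\frac14]$. By \eqref{gsupp}, $T_{w_x}(\gv)(x)=Eg(x,t)^m$, which has
the required size.

It remains to show that $|F|\gtrsim R^n$. Fix $x_1\in[R,3R/2]$. The first
condition in \eqref{ell} confines $\ell$ to an interval of length
$D^2R^{1/2}/(x_1^2-R)\approx K^{n-1}$, on which $\ell\approx K^{2n}$. So it holds
for $H\approx K^{n-1}$ consecutive integers. For these integers let
\[
A_\ell=\{\theta\in\R/\Z:\|\ell\theta\|\le\tau\},\qquad|A_\ell|=2\tau .
\]
If $j=|\ell-\ell'|>0$, then $A_\ell\cap A_{\ell'}$ lies in
$\{\|j\theta\|\le2\tau\}$, which consists of $j$ arcs of length $4\tau/j$. The set
$A_\ell$ has period $1/\ell$, so it meets an arc of length $b$ in measure at most
$2\tau(b+1/\ell)$. As $j/\ell\lesssim K^{-n-1}$, for large $K$ we get
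\[
|A_\ell\cap A_{\ell'}|\le8\tau^2+2\tau j/\ell\le10\tau^2 .
\]
The function $Y=\sum_\ell1_{A_\ell\times\cdots\times A_\ell}$ on $(\R/\Z)^{n-1}$
thus satisfies
\[
\int Y=H(2\tau)^{n-1}\approx1,\qquad
\int Y^2\le\int Y+H^2(10\tau^2)^{n-1}\lesssim1 .
\]
By Cauchy--Schwarz, $|\{Y>0\}|\gtrsim1$. As $x_l$ runs over $[0,DK]$, $\theta_l$
runs over exactly $2K$ periods. Integrating in $x_1$, we conclude that
$|F|\gtrsim R(DK)^{n-1}\approx R^n$. \qed

\section{Proof of Theorem~\ref{main1}}

\subsection{The maximal inequality}
A dyadic partition of unity gives, for $s\ge0$,
\begin{equation}\label{decomp}
(1-s)_+^\al=\varphi_0(s)+\sum_{R=4,8,16,\dots}R^{-\al}\varphi(R(1-s)),
\end{equation}
where $\varphi_0\in C_c^\infty([0,1))$ and $\varphi\in C_c^\infty([\frac12,2])$.
The maximal operator arising from $\varphi_0$ is $O(\prod_j\MM f_j)$. Let
$T_{R,\la}$ be $T_w$ with $w(s)=\varphi(R(1-s/\la^2))$, and let
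$T_R^*=\sup_{\la>0}|T_{R,\la}|$.

\begin{prop}\label{pieces}
We have
$\|T_R^*(\fff)\|_{L^p}\lesssim R^{\al_*+\beta+\ep}\prod_j\|f_j\|_{L^{p_j}}$.
\end{prop}

\begin{proof}
We use two representations of $T_{R,\la}$. Let $\KK_R$ be the inverse Fourier
transform of $\varphi(R(1-|\cdot|^2))$ on $\R^{mn}$. Clearly
$|\KK_R|\lesssim R^{-1}$. Insert the asymptotic expansion of the Fourier transform
of spherical measure \cite[Chapter VIII]{St} and integrate by parts in the radial
variable. For $|Y|\ge1$ this gives $\KK_R(Y)=\sum_\pm e(\pm|Y|)b_\pm(|Y|)$, with
\begin{equation}\label{kernel}
|b_\pm^{(i)}(\rho)|\lesssim R^{-1}\rho^{-\frac{mn-1}2-i}(1+\rho/R)^{-N_0},
\qquad i=0,1 .
\end{equation}
So $\KK_R$ has a radially decreasing majorant with integral $O(R^{(mn-1)/2})$, and
\begin{equation}\label{trivial}
T_R^*(\fff)\lesssim R^{(mn-1)/2}\prod_j\MM f_j .
\end{equation}

Next, if $2^k\le\la\le2^{k+1}$, then $\chi(2^{-k}\xi_j)=1$ on the support of the
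symbol. Fourier inversion for $\varphi$ gives
\begin{equation}\label{subord}
T_{R,\la}(\fff)(x)=\int\wh\varphi(v)e(Rv)
\prod_jE_kf_j\big(x,2\cdot4^k\la^{-2}Rv\big)\,dv .
\end{equation}
Put $r_0=\max(2,2a)$ and $r_j=r_0/(2a_j)$, so that $\sum_j1/r_j\le1$. H\"older's
inequality in the time variable yields
\[
T_R^*(\fff)\lesssim\sum_{l\ge0}2^{-lN_0}\prod_j\AAA_{2^lR,r_j}f_j .
\]
By Proposition~\ref{multi} with $\theta=2a_j$, and H\"older's inequality in $x$,
\begin{equation}\label{product}
\Big\|\prod_j\AAA_{R,r_j}f_j\Big\|_{L^p}\lesssim
R^{\frac{mn}2-na+2as(r_0)+\ep}\prod_j\|f_j\|_{L^{p_j}} .
\end{equation}
Since $\|\cdot\|_{L^p}^p$ is subadditive, $T_R^*$ obeys the same bound.

If $a\ge1$, then $2as(r_0)=\max(\frac{a-1}2,\frac{na}{n+1}-1)$. By \eqref{alphas}
the exponent in \eqref{product} is $\al_*+\ep$, as required. If $a\le1$, the
exponent is $\frac{mn}2-na+\ep$.

To improve this when $a<1$, we interpolate. The multilinear Riesz--Thorin theorem
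\cite[Section 7.2]{Gr} states that the logarithm of the norm of an $m$-linear
operator on simple functions is a convex function of the reciprocals of the
exponents; the target exponent may be less than $1$. We apply it to
$T_{R,\la(x)}$, with $\la(x)$ an arbitrary measurable function, and pass to general
$f_j$ by Fatou's lemma.

Let $\theta=\max(a,2\max_ja_j)=a+2\beta\le1$. The tuple $(a_j/\theta)_j$ has entries
at most $1/2$ and sum at most $1$. At the corresponding Lebesgue exponents the norm
of $T_R^*$ is $O(R^{mn/2-na/\theta+\ep})$. At the tuple $(\kappa a_j/\theta)_j$,
with $\kappa>0$ small, it is $O(R^{(mn-1)/2})$ by \eqref{trivial}. Interpolate with
weight $(\theta-\kappa)/(1-\kappa)$ on the first tuple, which leads to $(a_j)_j$.
As $\kappa\to0$, the resulting power of $R$ tends, up to $\ep$, to
\[
(1-\theta)\frac{mn-1}2+\theta\,\frac{mn}2-na=\al_1+\beta .\qedhere
\]
\end{proof}

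Summing in \eqref{decomp} proves \eqref{maxineq} for $\al>\al_*+\beta$. For
Schwartz functions $B_\la^\al(\fff)\to f_1\cdots f_m$ everywhere, by dominated
convergence. Approximating each $f_j$ in $L^{p_j}$ and using multilinearity and
\eqref{maxineq} gives almost everywhere convergence in general. This proves (i).

\subsection{Divergence}
Let $0<\al<\al_*$ and choose $i$ with $\al_i=\al_*$. If $n=1$, then $i=1$. Apply
Proposition~\ref{examples} with parameters $R_\nu$, $\nu\ge1$, such that
\[
R_{\nu+1}\ge10mR_\nu,\qquad R_\nu^{\al_*-\al}\ge2^{(m+1)\nu},
\]
and call the resulting functions and sets $g_\nu$ and $F_\nu$. The sets
$F_\nu'=R_\nu^{-1}F_\nu$ lie in $B(0,2)$ and have measure $\gtrsim1$.

We translate these sets at random, as in the proof of Stein's maximal principle.
Let $z_\nu$ be independent and uniformly distributed in $B(0,\nu^{1/n})$. For fixed
$x$ and large $\nu$, the probability that $x\in z_\nu+F_\nu'$ is $\gtrsim1/\nu$. By
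the Borel--Cantelli lemma and Fubini's theorem, we may fix the $z_\nu$ so that
almost every $x$ lies in infinitely many of the sets $z_\nu+F_\nu'$. Define
\[
G_\nu(x)=g_\nu(R_\nu(x-z_\nu)),\qquad
f_j=\sum_{\nu\ge1}2^{-\nu}\frac{G_\nu}{\|G_\nu\|_{L^{p_j}}}\in L^{p_j}.
\]

Suppose $y=R_\nu(x-z_\nu)\in F_\nu$, and put $w=w_y(\cdot/R_\nu^2)$. We claim that
$T_w(G_{\nu_1},\dots,G_{\nu_m})=0$ unless every $\nu_j$ equals $\nu$. Indeed, let
$\xi_j$ lie in the support of $\wh{G_{\nu_j}}$ and use \eqref{gsupp}. If some
$\nu_j>\nu$, then $\sum_j|\xi_j|^2>(m+1)R_\nu^2$. If all $\nu_j\le\nu$ and one
inequality is strict, then $\sum_j|\xi_j|^2<(m-\frac12)R_\nu^2$. In both cases $w$
vanishes. Consequently
\[
|T_w(\fff)(x)|=2^{-m\nu}R_\nu^{n/p}\,
\frac{|T_{w_y}(g_\nu,\dots,g_\nu)(y)|}{\prod_j\|g_\nu\|_{L^{p_j}}} .
\]
By \eqref{test1}, \eqref{gnorm}, and Proposition~\ref{examples},
\[
B_*^\al(\fff)(x)\gtrsim2^{-m\nu}R_\nu^{\al_*-\al}\ge2^\nu .
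\]
Thus $B_*^\al(\fff)=\infty$ almost everywhere. The means are bounded while $\la$
stays bounded, because the $\wh{f_j}$ are locally integrable. This proves (ii).
\qed

\section{Proof of Theorem~\ref{main2}}

In this section $m=2$ and $n=1$. When one input is concentrated at a point,
H\"older's inequality in \eqref{subord} discards too much oscillation. We recover it
from the kernel. Let
\[
\Phi(x,y)=\sqrt{(x-y)^2+x^2}.
\]
The next proof follows the $TT^*$ method of Kenig and Ruiz \cite{KR}. The curvature
needed for that method degenerates here along two lines, and we decompose with
respect to both.

\begin{lm}\label{osc}
Let $\mu\ge2$ and let $\la:\R\to[\mu,2\mu]$ be measurable. Let $A(x,y)$ be
measurable, $C^1$ in $y$, and supported where $1/2\le\Phi\le2$, with
$|A|+|\partial_yA|\le1$. Then
\[
Vf(x)=\int e\big(\pm\la(x)\Phi(x,y)\big)A(x,y)f(y)\,dy
\]
satisfies $\|Vf\|_{L^2}\lesssim\mu^{-1/4}(\log\mu)\|f\|_{L^2}$.
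\end{lm}

\begin{proof}
By conjugation we may take the plus sign. For $x\ne0$,
\[
\partial_y^2\Phi=\frac{x^2}{\Phi^3},\qquad
\partial_y\Phi=-J\,\partial_y^2\Phi,\qquad
J(x,y):=(x-y)+\frac{(x-y)^3}{x^2}.
\]
With $s=(x-y)/x$ we have $\partial_xJ=1+3s^2-2s^3$. This cubic has exactly one real
root $s_0$, which is simple and larger than $1$. So it equals $(s_0-s)Q(s)$ with
$Q(s)\approx1+s^2$. Put $u=(s_0-1)x+y$. Then
\begin{equation}\label{dJ}
\partial_xJ=\frac ux\,Q(s),\qquad
|\partial_xJ|\approx\frac{|u|\Phi^2}{|x|^3},\qquad
\Phi\approx\max(|x|,|u|).
\end{equation}

The part of the support of $A$ where $\min(|x|,|u|)\lesssim\mu^{-1/2}$ has area
$O(\mu^{-1/2})$. Its contribution to $V$ has Hilbert--Schmidt norm $O(\mu^{-1/4})$.
The rest is covered by $O(\log\mu)$ disjoint convex sets
\[
\Omega=\{\pm x\in[\rho,2\rho),\ \pm u\in[\tau,2\tau)\},\qquad
\max(\rho,\tau)\approx1,
\]
with dyadic $\rho,\tau$ and fixed, independent choices of the two signs. Let
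$V_\Omega$ have amplitude $A1_\Omega$. It suffices to show that
$\|V_\Omega V_\Omega^*\|\lesssim\mu^{-1/2}$.

The kernel of $V_\Omega V_\Omega^*$ is
\[
\KK(x,x')=\int_Ie(\psi(y))A(x,y)\overline{A(x',y)}\,dy,\qquad
\psi=\la(x)\Phi(x,\cdot)-\la(x')\Phi(x',\cdot),
\]
where $I$ is the interval on which both $(x,y)$ and $(x',y)$ lie in $\Omega$. It
vanishes unless $|x-x'|\lesssim\min(\rho,\tau)\approx\rho\tau$. We have the identity
\[
\psi'(y)+J(x',y)\psi''(y)=\la(x)\big(J(x',y)-J(x,y)\big)\partial_y^2\Phi(x,y).
\]
On $\Omega$ we have $|J|\lesssim\rho^{-2}$ and $\partial_y^2\Phi\approx\rho^2$. By
\eqref{dJ}, $\partial_xJ$ has constant sign and size $\tau\rho^{-3}$ there. Since
$\Omega$ is convex, the right side of the identity is
$\gtrsim\mu\tau\rho^{-1}|x-x'|$ in absolute value. Multiplying by $\rho^2\lesssim1$,
we find
\[
|\psi'|+|\psi''|\ge2\Lambda\quad\text{on }I,\qquad
\Lambda=c\mu\rho\tau|x-x'|,
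\]
for a constant $c>0$.

For $t\ne0$ the equation $\psi''=t$ has $O(1)$ solutions. To see this, multiply the
four equations obtained by changing the signs of the two square roots and clear
denominators. The result is a polynomial equation of bounded degree, and it is
nontrivial because the product tends to $t^4$ as $y\to\infty$. The equation
$\psi''=0$ reduces to a quadratic one, so it has at most two solutions or holds
identically. Therefore $I$ splits into $O(1)$ intervals, on each of which either
$|\psi''|\ge\Lambda$, or $\psi'$ is monotone and $|\psi'|\ge\Lambda$. Van der Corput's
lemma and the bound $|\KK|\lesssim1$ give $|\KK(x,x')|\lesssim\Lambda^{-1/2}$.
Schur's test now yields
\[
\|V_\Omega V_\Omega^*\|\lesssim
\int_0^{C\rho\tau}(\mu\rho\tau v)^{-1/2}\,dv\lesssim\mu^{-1/2}.\qedhere
\]
\end{proof}

\begin{prop}\label{vertex}
If $1<q\le2$ and $1/p=1/2+1/q$, then
\[
\|T_R^*(f,g)\|_{L^p}\lesssim R^{1/4+\ep}\|f\|_{L^2}\|g\|_{L^q}.
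\]
\end{prop}

\begin{proof}
Assume $g\ne0$. We first show that, uniformly in $k\in\Z$,
\begin{equation}\label{ratio}
\Big\|\frac{\sup_{2^k\le\la\le2^{k+1}}|T_{R,\la}(f,g)|}{\MM g}\Big\|_{L^2}
\lesssim R^{1/4+\ep}\|f\|_{L^2}.
\end{equation}
By dilation we may take $k=0$. With $Y=(x-y,x-z)$,
\[
T_{R,\la}(f,g)(x)=\iint\la^2\KK_R(\la Y)f(y)g(z)\,dy\,dz .
\]
Split the kernel smoothly into a piece supported in $|Y|\le2$ and pieces supported in
$S/2\le|Y|\le2S$, for $S=2,4,\dots$. The first piece contributes $O(\MM f\,\MM g)$.
Denote the others by $T^S_\la$.

Fix $z$ and substitute $x-z=S\tilde x$ and $y-z=S\tilde y$, so that
$|Y|=S\Phi(\tilde x,\tilde y)$. Linearize the supremum in $\la$, and apply
\eqref{kernel} and Lemma~\ref{osc} with $\mu=S$. For this $z$, the maximal operator
acting on $f$ has $L^2$ norm at most a constant times
\[
c_S=R^{-1}S^{-1/2}(1+S/R)^{-N_0}\cdot S^{3/4}\log S .
\]
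If $I$ is an interval of length $S$, Minkowski's inequality in $z$ gives
\[
\Big\|\sup_{1\le\la\le2}|T^S_\la(f,g)|\Big\|_{L^2(I)}
\lesssim c_S\|f\|_{L^2(5I)}\|g\|_{L^1(5I)}
\lesssim Sc_S\|f\|_{L^2(5I)}\inf_I\MM g .
\]
Divide by $\MM g$ and sum the squares over a tiling of $\R$. Since
$\sum_SSc_S\lesssim R^{1/4+\ep}$, we obtain \eqref{ratio}.

Let $L$ and $f^k$ be as in \eqref{band}. We claim that for $2^k\le\la\le2^{k+1}$,
\[
T_{R,\la}(f,g)=T_{R,\la}(f^k,g)+O(\MM f\,\MM g).
\]
Again take $k=0$. The difference has symbol
$\chi(2^L\xi)\varphi(R(1-(\xi^2+\eta^2)/\la^2))$. This is supported where
$|\xi|\lesssim R^{-1/2}$ and $||\eta|-\la|\lesssim R^{-1}$, and its derivative
$\partial_\xi^i\partial_\eta^j$ is $O(R^{i/2+j})$. Its kernel is therefore
$O(R^{-3/2}(1+R^{-1/2}|y|)^{-2}(1+R^{-1}|z|)^{-2})$, which proves the claim.

Let $G_k$ be the quotient in \eqref{ratio} with $f^k$ in place of $f$. Then
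\[
T_R^*(f,g)\lesssim\MM g\,\Big(\MM f+\Big(\sum_kG_k^2\Big)^{1/2}\Big).
\]
The proposition follows from \eqref{ratio}, \eqref{band}, and H\"older's inequality.
\end{proof}

We now prove Theorem~\ref{main2}. By symmetry assume $a_2\le a_1$, and let
$0<\kappa<a_2$. The point $(a_1,a_2)$ lies in the triangle with vertices
\[
(\tfrac12,\tfrac12),\qquad(\tfrac12,\kappa),\qquad(\kappa,\kappa).
\]
At these vertices the norm of $T_R^*$ is $O(R^\ep)$, $O(R^{1/4+\ep})$, and
$O(R^{1/2})$, by Proposition~\ref{pieces}, Proposition~\ref{vertex}, and
\eqref{trivial}, respectively. Each of these powers is at most
$(1-a_1-a_2)/2+\kappa+\ep$, evaluated at the vertex. Interpolating as before, and
taking $\kappa$ small, we get
\[
\|T_R^*(f_1,f_2)\|_{L^p}\lesssim
R^{\frac12(\frac1p-1)+\ep}\|f_1\|_{L^{p_1}}\|f_2\|_{L^{p_2}} .
\]
Summation in \eqref{decomp} and the density argument finish the proof. \qed

\section{Proof of Theorem~\ref{main3}}

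The hypothesis implies $a>1$, so $\beta=0$, $m\ge3$, and $p<1$. It also implies
$\al_*=\al_2$. Boundedness for $\al>\al_2$ is thus contained in Theorem~\ref{main1}.

Suppose that $B_1^\al$ is bounded for some $0<\al<\al_2$. By dilation all the
$B_\la^\al$ have the same norm. Take $g$, $F$, and $P$ from the case $i=2$ of
Proposition~\ref{examples}, and set
\[
G(\mu,x)=|B^\al_{\sqrt\mu}(\gv)(x)|,\quad
G_1(x)=\int_0^{m+1}G(\mu,x)\,d\mu,\quad
G_\infty(x)=\sup_{\mu\le m+1}G(\mu,x).
\]
By \eqref{test2} and Proposition~\ref{examples},
\begin{equation}\label{G1}
\|G_1\|_{L^p(F)}\gtrsim R^{\al_2-\al}P .
\end{equation}
As $p<1$, Minkowski's inequality is not available to contradict this directly. We
use instead the estimate
\begin{equation}\label{Ginf}
\|G_\infty\|_{L^p(F)}\lesssim R^{\al_2-\al+\ep}P .
\end{equation}

To prove \eqref{Ginf}, apply \eqref{decomp} with summation variable $R'$. The term
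$\varphi_0$ and the terms with $R'\le R$ obey this bound, by
Proposition~\ref{pieces} and \eqref{gnorm}. For $R'>R$ and $\la^2\le m+1$, Fourier
inversion as in \eqref{subord} gives
\[
|T_{R',\la}(\gv)(x)|\lesssim\frac1{R'}\int_\R|Eg(x,t)|^m\,dt .
\]
If $x\in F$ and $|t|>4R$, then $|x_1-t|R^{-1/2}\ge|t|/(2R^{1/2})\ge|t|^{1/2}$. By
\eqref{h3} and \eqref{Eg}, these times contribute $O(R^{-N_0})$ to the integral.
Since $Eg=E_0g$, the times $|t|\le4R$ contribute $O(R\prod_j\AAA_{4R,r_j}g)$. The
terms with $R'>R$ therefore add up to
\[
O\Big(R^{-\al}\prod_j\AAA_{4R,r_j}g+R^{-N_0}\Big)\qquad\text{on }F .
\]
Now \eqref{Ginf} follows from \eqref{product}.

We have $G_1\le G_\infty^{1-p}\int_0^{m+1}G^p\,d\mu$. H\"older's inequality with
exponents $1/p$ and $1/(1-p)$, the assumed boundedness, and \eqref{Ginf} give
\[
\|G_1\|_{L^p(F)}\le\|G_\infty\|_{L^p(F)}^{1-p}
\int_0^{m+1}\|G(\mu,\cdot)\|_{L^p}^p\,d\mu
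\lesssim R^{(1-p)(\al_2-\al+\ep)}P .
\]
For small $\ep$ and large $R$ this contradicts \eqref{G1}. \qed

\section{Concluding remarks}

We do not decide what happens at the order $\al=\al_*$ itself. For unbalanced
exponents, apart from the case of Theorem~\ref{main2}, we have only placed the
critical order in the interval $[\al_*,\al_*+\beta]$, whose length is less than
$1/4$. The main obstacle is the configuration in which one function is in $L^2$ and
the others are concentrated at points. It calls for a version of Lemma~\ref{osc} in
higher dimensions and with several such points.

When $n\ge2$ and $(n-1)a<n+1$, the test multiplier in Tao's example is centered at
a point $s_x$ that depends on $x$. That example does not give the lower bound
$\al_1$ for a single mean $B_1^\al$, whose critical order in this range may be
smaller than that of $B_*^\al$.

\end{document}
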